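\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\E{\mathbb E}

\begin{document}

\title[The fractal formula for classical entropy dimension]
{On the Fractal Formula for Classical Entropy Dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guionnet and Shlyakhtenko proved that the classical analogue of free
entropy dimension is an average fractal dimension. We give a short proof
of their theorem for an arbitrary probability measure $\mu$ on
$\mathbb{R}^n$. It rests on one lemma: up to an error bounded
independently of $\mu$, the entropy of a regularization of $\mu$ equals
$\int\log(\mu*k)\,d\mu$, where $k$ is a fixed kernel with heavy tails.
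The lemma yields both the fractal formula and the fact that the
dimension does not depend on the regularization.
\end{abstract}

\maketitle

\section{Introduction.}

In \cite{GS}, Guionnet and Shlyakhtenko studied a commutative version of
Voiculescu's free entropy dimension \cite{Vo}. Write
$H(p(x)dx)=\int p\log p\,dx$, and let $\nu_t$ be the image of a measure
$\nu$ under $z\mapsto tz$. If $\gamma$ is the standard Gaussian law, the
entropy dimension of a probability measure $\mu$ on $\R^n$ is
\[
\delta_c(\mu)=n-\liminf_{t\to0}\frac{H(\mu*\gamma_t)}{|\log t|}.
\]
Their main result \cite[Theorem 3.1]{GS}, stated there for $n=1$,
computes this number from the masses of the closed balls $B(x,r)$:
\begin{equation}\label{eq:main}
\delta_c(\mu)=\limsup_{t\to0}\int d_t(x)\,d\mu(x),\qquad
d_t(x)=\frac{-\log\mu(B(x,t/2))}{|\log t|}.
\end{equation}
The right-hand side is R\'enyi's upper information dimension (see
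\cite[Appendix I]{WV}). The purpose of this note is to give a simpler
proof of \eqref{eq:main}.

The original proof has two stages. First, $\gamma$ is exchanged for a
uniform law \cite[Theorem 2.7]{GS}; this uses the entropy power
inequality, truncations and approximation by step functions, and assumes
that $\mu$ has a logarithmic moment. Second, the entropy of the uniform
regularization is compared with the masses of balls. One half of that
comparison is an inclusion of balls, while the other needs a further
entropy estimate. Another proof was given by Wu \cite{Wu}. The simplest
one that we know of is due to Stotz and B\"olcskei \cite{SB}, who treat
$\R^n$ and more general perturbations. They exchange one perturbation
for another by an extension of the Ruzsa triangle inequality for
differential entropy \cite{KM}. That inequality compares entropies with
each other, so the two-sided comparison with the fractal dimension
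remains a separate task.

In the proof below, the change of perturbation and the harder half of
the comparison with balls are the same statement, Lemma \ref{lem:key}.
We measure every regularization of $\mu$ against a single density
$q=\mu*k$, where $k$ decays polynomially. The heavy tails serve two
purposes: a multiple of $k$ dominates the Gaussian and uniform densities,
and $\log q$ varies slowly, whatever $\mu$ is. As a result, the only
entropy inequality needed for \eqref{eq:main} is the positivity of
relative entropy, in the form $s\log s\geq s-1$. No conditional entropy,
partition, covering or approximation enters. The argument has a bounded
error at each scale $t$ and makes no assumption on $\mu$. One
application of Jensen's inequality extends it to all the perturbations
allowed in \cite{GS}.

Several of the ingredients have been used before. Polyanskiy and Wu
\cite[Proposition 1]{PW} estimate entropies by splitting off a relative
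entropy with respect to a density whose logarithm is regular. Integrals
of the form $\int\log(\mu*k)\,d\mu$ bound the entropy of mixtures in the
work of Haussler and Opper \cite{HO} and of Kolchinsky and Tracey
\cite{KT}, with kernels determined by the perturbation; up to sign and
normalization, they are also the similarity-sensitive entropies of
\cite{LC,LR}. The inclusion of balls in \eqref{eq:upper} is taken from
\cite{GS}. What we add is the choice of one heavy-tailed kernel that
serves for both bounds and for all perturbations.

Section 2 contains the lemma and Section 3 the proof of \eqref{eq:main}.
In Section 4 we recall how Lipschitz invariance follows. The results of
\cite{GS} on Bochner's inequality are not discussed here.

\section{Independence of $\delta_c$ from the perturbation.}

Call a probability measure $\nu=f(z)dz$ on $\R^n$ \emph{admissible} if
\[
\int f|\log f|\,dz<\infty\qquad\text{and}\qquad
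\int\log(1+|z|)\,d\nu(z)<\infty.
\]
These are the conditions imposed on $\nu$ in \cite[Theorem 2.7]{GS}. For
$a,b\in[-\infty,\infty)$, the notation $a=b+O(1)$ means that
$b-C\leq a\leq b+C$ with a finite constant $C$ that may depend on $n$ and
$\nu$, but \emph{not on $\mu$ or $t$}. In particular, $a=-\infty$ exactly
when $b=-\infty$.

Let $k(z)=c(1+|z|)^{-n-1}$, with $c$ chosen so that $\int k\,dz=1$. Given
a probability measure $\mu$ on $\R^n$, set
\[
q(y)=\int k(y-x)\,d\mu(x),\qquad L(\mu)=\int\log q\,d\mu.
\]
Since $0<q\leq c$, we have $L(\mu)\in[-\infty,\infty)$. Put
$\ell(z)=(n+1)\log(1+|z|)$. The inequality
$1+|y+z|\leq(1+|y|)(1+|z|)$ gives
\begin{equation}\label{eq:slow}
e^{-\ell(z)}k(y)\leq k(y+z)\leq e^{\ell(z)}k(y),\qquad y,z\in\R^n.
\end{equation}
Being an average of translates of $k$, the density $q$ satisfies
\eqref{eq:slow} as well.

\begin{lem}\label{lem:key}
Let $\nu$ be admissible. Then for every probability measure $\mu$ on
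$\R^n$, the entropy $H(\mu*\nu)$ is well defined in $[-\infty,\infty)$,
and
\[
H(\mu*\nu)=L(\mu)+O(1).
\]
\end{lem}

\begin{proof}
Let $X$ and $Z$ be independent with laws $\mu$ and $\nu=f(z)dz$, and let
$p=\mu*f$ be the density of $X+Z$. Then $H(\mu*\nu)$ is the expectation
of
\[
\log p(X+Z)=\log q(X)+\log\frac{q(X+Z)}{q(X)}+\log\frac{p(X+Z)}{q(X+Z)}.
\]
The first term is bounded above and has expectation $L(\mu)$. By
\eqref{eq:slow}, the second is at most $\ell(Z)$ in absolute value, and
$\E\,\ell(Z)<\infty$. The third has expectation
\[
D=\int p\log\frac pq\,dy\ \geq\ \int(p-q)\,dy=0,
\]
where the pointwise bound $p\log(p/q)\geq p-q$ also shows that $D$ is
well defined. It remains to bound $D$ from above.

If $f\leq Ck$ for some constant $C$, then $p\leq Cq$ and so
$D\leq\log C$. This covers the Gaussian law and the uniform law on a
ball, which are the only cases needed for \eqref{eq:main}.

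For general $f$, note that $p(y)/q(y)$ is the mean of $(f/k)(y-x)$ under
the probability measure $k(y-x)d\mu(x)/q(y)$. Jensen's inequality for
$s\log s$ gives, for almost every $y$,
\[
p(y)\log\frac{p(y)}{q(y)}\leq
\int f(y-x)\log\frac{f(y-x)}{k(y-x)}\,d\mu(x).
\]
The function $f\log(f/k)$ is integrable, because
$|\log k|\leq|\log k(0)|+\ell$. Integrating in $y$, we obtain the usual
data processing bound $D\leq\int f\log(f/k)\,dz$, which is finite and
does not involve $\mu$.
\end{proof}

Since $X+tZ=t(X/t+Z)$ and $X/t$ has law $\mu_{1/t}$, a change of
variables and the lemma give, for all $t>0$,
\begin{equation}\label{eq:scale}
H(\mu*\nu_t)+n\log t=H(\mu_{1/t}*\nu)=L(\mu_{1/t})+O(1).
\end{equation}
The quantity $L(\mu_{1/t})$ does not depend on $\nu$. We have therefore
proved \cite[Theorem 2.7]{GS} in the following form.

\begin{thm}\label{thm:anynu}
Let $\mu$ be a probability measure on $\R^n$ and let $\nu$ be admissible.
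Then $H(\mu*\nu_t)=H(\mu*\gamma_t)+O(1)$. In particular, $\gamma$ may be
replaced by $\nu$ in the definition of $\delta_c(\mu)$.
\end{thm}

\section{$\delta_c$ and the masses of balls.}

\begin{thm}\label{thm:fractal}
Let $\mu$ be a probability measure on $\R^n$ and let $\nu$ be admissible.
Then for all $t>0$,
\begin{equation}\label{eq:balls}
H(\mu*\nu_t)+n\log t=\int\log\mu(B(x,t/2))\,d\mu(x)+O(1).
\end{equation}
Consequently, as elements of $[0,\infty]$,
\[
\delta_c(\mu)=\limsup_{t\to0}\int d_t(x)\,d\mu(x).
\]
\end{thm}

\begin{proof}
Let $m(x)=\mu(B(x,1/2))$ and $M(\mu)=\int\log m\,d\mu\in[-\infty,0]$.
With $a=\inf_{|z|\leq1/2}k(z)>0$ we have $q\geq am$, so that
\begin{equation}\label{eq:lower}
L(\mu)\geq M(\mu)+\log a.
\end{equation}
Next, let $\lambda$ be the uniform law on $B(0,1/4)$, and let $v$ be the
volume of this ball. Take $X$ and $U$ independent with laws $\mu$ and
$\lambda$. The density of $X+U$ at $y$ is $\mu(B(y,1/4))/v$, and
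$B(X+U,1/4)\subset B(X,1/2)$. Hence
\begin{equation}\label{eq:upper}
H(\mu*\lambda)=\E\log\frac{\mu(B(X+U,1/4))}{v}\leq M(\mu)-\log v.
\end{equation}
By Lemma \ref{lem:key}, the left-hand sides of \eqref{eq:lower} and
\eqref{eq:upper} agree up to $O(1)$. Thus $L(\mu)=M(\mu)+O(1)$ for every
$\mu$. Applying this to $\mu_{1/t}$ in \eqref{eq:scale} proves
\eqref{eq:balls}, since $M(\mu_{1/t})=\int\log\mu(B(x,t/2))\,d\mu(x)$.

Finally, take $\nu=\gamma$ and $t<1$, and divide \eqref{eq:balls} by
$\log t=-|\log t|$:
\[
n-\frac{H(\mu*\gamma_t)}{|\log t|}
=\int d_t(x)\,d\mu(x)+\frac{O(1)}{|\log t|}.
\]
Taking the $\limsup$ as $t\to0$ completes the proof.
\end{proof}

The last display shows equally that the lower limits of the two sides
agree, and that one side converges if and only if the other does.

\begin{rem}
As in \cite{SB}, one can allow more general perturbations than those of
\cite{GS}. Keep the condition $\int f|\log f|\,dz<\infty$, but instead of
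a logarithmic moment assume only that the law $\rho$ of the
coordinatewise integer part $\lfloor Z\rfloor$ has finite Shannon
entropy. It suffices to change the kernel. Put
$\sigma(b)=(\rho(b)+\rho(-b))/2$ for $b\in\mathbb Z^n$, and
\[
\tilde k=\sum_{j\geq0}2^{-j-1}\,\sigma^{*j}*k.
\]
This is an average of translates of $k$, so it is a probability density
satisfying \eqref{eq:slow}; moreover $k/2\leq\tilde k\leq c$. From
$\tilde k\geq\frac12\sigma*\tilde k$ we get
$\tilde k(y\pm b)\geq\frac14\rho(b)\tilde k(y)$. Hence $\tilde k$ also
satisfies \eqref{eq:slow} with $\ell$ replaced by
\[
\tilde\ell(z)=\min\Big\{\ell(z),\ \log\frac4{\rho(\lfloor z\rfloor)}
+\ell(z-\lfloor z\rfloor)\Big\},
\]
which is integrable against $\nu$, $\gamma$ and $\lambda$. No other
properties of $k$ and $\ell$ were used above, so Theorems
\ref{thm:anynu} and \ref{thm:fractal} hold for such $\nu$.
\end{rem}

\section{Behavior under Lipschitz maps.}

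We end with the invariance property of $\delta_c$, which is deduced from
the fractal formula as in \cite[Theorem 5.1]{GS}.

\begin{cor}
Let $F:\R^n\to\R^{n'}$ be Lipschitz, and let $\eta$ be the image under
$F$ of a probability measure $\mu$. Then
$\delta_c(\eta)\leq\delta_c(\mu)$. Equality holds if in addition
$|F(x)-F(y)|\geq\kappa|x-y|$ for some $\kappa>0$ and all $x,y$.
\end{cor}

\begin{proof}
If $K>0$ is a Lipschitz constant for $F$, then
$\eta(B(F(x),Kt/2))\geq\mu(B(x,t/2))$. Under the additional hypothesis,
also $\eta(B(F(x),\kappa t/2))\leq\mu(B(x,t/2))$. Take logarithms,
integrate against $\mu$ and apply Theorem \ref{thm:fractal}, noting that
$\log(Kt)/\log t$ and $\log(\kappa t)/\log t$ tend to $1$ as $t\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GS} A. Guionnet and D. Shlyakhtenko, \emph{On classical
analogues of free entropy dimension}, J. Funct. Anal. \textbf{251}
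(2007), 738--771; arXiv:math/0701465.

\bibitem{HO} D. Haussler and M. Opper, \emph{Mutual information, metric
entropy and cumulative relative entropy risk}, Ann. Statist. \textbf{25}
(1997), 2451--2492.

\bibitem{KT} A. Kolchinsky and B. D. Tracey, \emph{Estimating mixture
entropy with pairwise distances}, Entropy \textbf{19} (2017), 361;
arXiv:1706.02419.

\bibitem{KM} I. Kontoyiannis and M. Madiman, \emph{Sumset and inverse
sumset inequalities for differential entropy and mutual information},
IEEE Trans. Inform. Theory \textbf{60} (2014), 4503--4514.

\bibitem{LC} T. Leinster and C. A. Cobbold, \emph{Measuring diversity:
the importance of species similarity}, Ecology \textbf{93} (2012),
477--489.

\bibitem{LR} T. Leinster and E. Roff, \emph{The maximum entropy of a
metric space}, arXiv:1908.11184.

\bibitem{PW} Y. Polyanskiy and Y. Wu, \emph{Wasserstein continuity of
entropy and outer bounds for interference channels}, IEEE Trans. Inform.
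Theory \textbf{62} (2016), 3992--4002; arXiv:1504.04419.

\bibitem{SB} D. Stotz and H. B\"olcskei, \emph{Degrees of freedom in
vector interference channels}, IEEE Trans. Inform. Theory \textbf{62}
(2016), 4172--4197; arXiv:1210.2259.

\bibitem{Vo} D. Voiculescu, \emph{The analogues of entropy and of
Fisher's information measure in free probability theory, II}, Invent.
Math. \textbf{118} (1994), 411--440.

\bibitem{Wu} Y. Wu, \emph{Shannon theory for compressed sensing}, Ph.D.
thesis, Princeton University, 2011.

\bibitem{WV} Y. Wu and S. Verd\'u, \emph{R\'enyi information dimension:
fundamental limits of almost lossless analog compression}, IEEE Trans.
Inform. Theory \textbf{56} (2010), 3721--3748.

\end{thebibliography}

\end{document}
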